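\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}
\allowdisplaybreaks

\title{The Storage-Rate Tradeoff in Unconditionally Secure Broadcast Encryption: Superpolynomial Storage in General and the Optimal Exponent for Linear Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-time broadcast encryption with unconditional security. A server sends a secret to all but $w$ of $n$ users, and the $w$ revoked users together must learn nothing about it. The broadcast is $R$ times as long as the secret, and each key is $M$ times as long. The minimum of $M$ is known for $R=1$, and its behavior for larger $R$ is a long-standing question. We prove two converse results. First, for $n\ge 2w$, every scheme has $M\ge w^{\Omega(\log w/\log(R\log w))}$ once $w$ is large and $R=w^{o(1)}$. Hence polynomial storage forces a broadcast rate of $w^{\Omega(1)}$. Second, when the keys are linear and the broadcast is arbitrary, the tradeoff of Blundo, Frota Mattos and Stinson is optimal to within a factor $2n^2$ in storage at each of its points. In particular, the minimum storage for linear keys lies between $e^{w/(4R)}/(8R)$ and $e^{2w/R}$ for $n\ge 2w$ and $R\ge2$. The exponent for nonlinear keys remains open.
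\end{abstract}

\section{Introduction}
Broadcast encryption goes back to Berkovits \cite{Berk} and to Fiat and Naor \cite{FN}. A server gives a key to each of $n$ users. Later, $w$ of the users are revoked, and the server broadcasts a message from which each of the other $t=n-w$ users recovers a secret. The revoked users must remain ignorant of the secret even if they pool their keys. The two costs are the key storage $M$ and the broadcast rate $R$, both measured in multiples of the length of the secret.

We consider the one-time, unconditionally secure version of this problem. Its two extremes are well understood. At $R=1$ the minimum storage is $\binom{n-1}{w}$ \cite{BDHKVY,BC,KYDB}. The smallest storage, $M=1$, is attained at $R=w+1$ by polynomial interpolation \cite{NP}. Between the extremes, Blundo, Frota Mattos and Stinson \cite{BFS} achieved
\begin{align}\label{BFS}
R=\frac{t}{\ell},\qquad M=M_\ell\triangleq\binom{n-1}{\ell-1}\bigg/\binom{t-1}{\ell-1},\qquad \ell\in\{1,\ldots,t\}.
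\end{align}
Further constructions appear in \cite{Stinson,KRS,PGM,WS}, and the case of non-colluding users is treated in \cite{Sun}. All constructions known to us need storage exponential in $w$ when $R$ is constant and $n\ge2w$.

Whether this cost is necessary has been unclear. Luby and Staddon \cite{LS} proved a lower bound of about $\binom{n}{w}^{1/R}$ for combinatorial protocols in which the secret is encrypted separately under independent keys that cover the privileged users; see also \cite{GRW}. Their bound does not apply to schemes that code across pieces of the secret, and (\ref{BFS}) beats it. For general schemes, and even for linear ones, we know of no superpolynomial lower bound at a fixed $R>1$.

Our starting point is the converse of Fang, Liu and Kang \cite{FLK} for secure coded caching at unit rate. They show that the delivery signal is then determined by one user's cache and requested file. From this \emph{deterministic property} they derive an \emph{independence property} of many delivery signals, which forces a large cache. The same reasoning explains the case $R=1$ here: a revoked coalition can reproduce every other broadcast, so those broadcasts reveal nothing about the present secret. For $R>1$ both properties fail. We replace them by approximate versions whose errors can be controlled at every rate. The contributions are as follows.

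\noindent 1) For arbitrary schemes, we prove a superpolynomial storage bound whenever $R=w^{o(1)}$. This answers, in the negative, the question of whether polynomial storage and subpolynomial rate can be achieved together.

\noindent 2) For linear keys, with no restriction on the broadcast or the decoders, we prove a bound that matches (\ref{BFS}) to within a factor $2nt$. This determines the exponent of the optimal storage for this class.

\noindent 3) For nonlinear keys our bound is quasi-polynomial, whereas the best scheme is exponential. We do not close this gap.

Section \ref{model} gives the model and Section \ref{main} states the results. Section \ref{ach} recalls the achievable scheme, Section \ref{conv} proves the converses, and Section \ref{concl} concludes.

\section{System Model}\label{model}
\textit{Notation}: We write $[n]=\{1,\ldots,n\}$. For $\mathcal A\subseteq[n]$, $Z_{\mathcal A}$ denotes $(Z_k)_{k\in\mathcal A}$, and $Z=Z_{[n]}$. All random variables take finitely many values.

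There are $n$ users. Fix $w$ with $1\le w<n$, and let $t=n-w$. In the \emph{placement phase}, the server draws keys $Z_1,\ldots,Z_n$ from an arbitrary joint distribution and gives $Z_k$ to user $k$. In the \emph{delivery phase}, the server learns a revoked set $\mathcal T\subset[n]$ of size $w$ and a nonconstant secret $S$ that is independent of $Z$. It broadcasts $X_{\mathcal T}$, a possibly randomized function of $(S,Z)$. The set $\mathcal T$ is public. Two conditions must hold for every $\mathcal T$.

\textit{Correctness condition:}
\begin{align}\label{correct}
H(S\mid X_{\mathcal T},Z_k)=0,\qquad k\notin\mathcal T.
\end{align}

\textit{Security condition:}
\begin{align}\label{secure}
I(S;X_{\mathcal T},Z_{\mathcal T})=0.
\end{align}

We choose the unit of information so that $H(S)=1$. A scheme has storage $M$ and rate $R$ if $H(Z_k)\le M$ for all $k$ and $H(X_{\mathcal T})\le R$ for all $\mathcal T$. The secret may be arbitrarily long. Let $M^\star(R)$ be the infimum of $M$ over all schemes of rate $R\ge1$.

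A scheme has \emph{linear keys} if $Z_k=\pi_k(\Theta)$, where $\Theta$ is uniform on a finite abelian group and each $\pi_k$ is a homomorphism. This includes linear key predistribution over any finite field, and in particular any assignment of independent uniform keys to subsets of users. Let $M_L^\star(R)$ be the infimum of $M$ over schemes of rate $R$ with linear keys.

A scheme that serves more users, or supports more choices of privileged sets, restricts to one in this model. Our converses therefore apply to such schemes too.

\section{Main Result}\label{main}
The first theorem holds for all schemes. The other two determine the exponent for linear keys.

\begin{theorem}[converse for arbitrary schemes]\label{thm1}
For all integers $C\ge2$ and $D\ge1$ with $C^D\le t$,
\begin{align}\label{eq:thm1}
M^\star(R)\ge\left(1-\frac{D(R-1)}{C-1}\right)\prod_{j=1}^{D}\left(1+\left\lfloor\frac{w}{DC^j}\right\rfloor\right).
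\end{align}
\end{theorem}
\begin{IEEEproof}
We recursively build a long sequence of broadcasts that one user can decode, such that each secret is nearly independent of everything that precedes it. See Section \ref{conv1}.
\end{IEEEproof}

\begin{corollary}[superpolynomial storage]\label{cor1}
Let $w\ge2$, $n\ge2w$ and $C=\lceil 2R\ln w\rceil+1$. Then
\begin{align}\label{eq:cor1}
M^\star(R)\ge\tfrac12\,w^{(\log_C w-5)/2}.
\end{align}
Consequently, any scheme with $M\le w^a$ has $R\ge\big(w^{1/(2a+7)}-2\big)/(2\ln w)$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{appcor}.
\end{IEEEproof}

\begin{Remark}
For constant or polylogarithmic $R$, the bound (\ref{eq:cor1}) is $w^{\Omega(\log w/\log\log w)}$. It is superpolynomial whenever $R=w^{o(1)}$. No structure is assumed for the keys or the broadcasts, and long secrets do not help.
\end{Remark}

\begin{theorem}[converse for linear keys]\label{thm2}
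For every real $\lambda$ with $0<\lambda<t/R$,
\begin{align}\label{eq:thm2}
M_L^\star(R)\ge\frac{\lambda}{n}\left(1-\frac{\lambda R}{t}\right)\prod_{j=0}^{w-1}\left(1-\frac{\lambda}{n-j}\right)^{-1}.
\end{align}
\end{theorem}
\begin{IEEEproof}
We isolate a part of the key material without which a short broadcast cannot hide its secret. Some revoked set determines this part up to an exponentially small fraction, so the part must be exponentially large. See Section \ref{conv2}.
\end{IEEEproof}

\begin{theorem}[optimal exponent for linear keys]\label{thm3}
For all $n$ and $w$ and every $\ell\in[t]$,
\begin{align}\label{eq:thm3a}
\frac{M_\ell}{2nt}\le M_L^\star\!\left(\frac t\ell\right)\le M_\ell .
\end{align}
Moreover, for $n\ge2w$ and every real $R\ge2$,
\begin{align}\label{eq:thm3b}
\frac{e^{w/(4R)}}{8R}\le M_L^\star(R)\le e^{2w/R}.
\end{align}
\end{theorem}
\begin{IEEEproof}
The upper bounds are achieved by the tradeoff of \cite{BFS}, which is recalled in Section \ref{ach}. The lower bounds are derived from Theorem \ref{thm2} in Section \ref{conv3}.
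\end{IEEEproof}

\begin{Remark}
Let $R$ and $w/n\in(0,1)$ be fixed and let $n$ grow. Then $M_\ell$ is exponential in $n$, so (\ref{eq:thm3a}) gives $\ln M_L^\star(t/\ell)=(1+o(1))\ln M_\ell$ along $t/\ell\to R$. For $n\ge2w$, (\ref{eq:thm3b}) shows that the smallest rate compatible with linear keys of size $w^a$, for fixed $a>0$, is $\Theta(w/\log w)$.
\end{Remark}

\section{Achievability Proof}\label{ach}
The points (\ref{BFS}) are due to \cite{BFS}. We include a short construction to keep the paper self-contained. Its use of an erasure code is in the spirit of \cite{KRS}.

\subsection{Motivating example: $n=4$, $w=1$, $\ell=2$}
Each pair $\{i,j\}$ of users shares an independent uniform bit $Y_{ij}$. The secret consists of two uniform bits $(S_1,S_2)$. To revoke user 4, the server sends
\[
S_1+Y_{12},\qquad S_2+Y_{13},\qquad S_1+S_2+Y_{23}.
\]
Each of users 1, 2 and 3 removes two pads and recovers the secret. User 4 knows none of the pads. Thus $M=R=3/2$.

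\subsection{General scheme}
Take a field $\mathbb F_q$ with $q\ge\binom t\ell$. For each $\ell$-subset $\mathcal B\subseteq[n]$, give an independent uniform symbol $Y_{\mathcal B}$ to the members of $\mathcal B$. These keys are linear, and each user stores $\binom{n-1}{\ell-1}$ symbols.

The secret consists of $\binom{t-1}{\ell-1}$ uniform symbols. The server encodes it with a Reed--Solomon code of length $\binom t\ell$, whose coordinates are indexed by the $\ell$-subsets $\mathcal B$ of $[n]\setminus\mathcal T$. It broadcasts coordinate $\mathcal B$ plus $Y_{\mathcal B}$ for each such $\mathcal B$.

A privileged user recovers $\binom{t-1}{\ell-1}$ coordinates, which gives (\ref{correct}). The pads that are used are independent of $Z_{\mathcal T}$, which gives (\ref{secure}). The storage is $M_\ell$ and the rate is $\binom t\ell/\binom{t-1}{\ell-1}=t/\ell$. This proves the upper bound in (\ref{eq:thm3a}).

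For $R\ge2$, take $\ell=\lceil t/R\rceil$. Then $t/\ell\le R$ and $\ell-1<t/R\le t/2$, so
\[
M_\ell=\prod_{j=1}^{\ell-1}\Big(1+\frac{w}{t-j}\Big)\le e^{2w(\ell-1)/t}\le e^{2w/R}.
\]
This proves the upper bound in (\ref{eq:thm3b}).

\section{Converse Proofs}\label{conv}

\subsection{Converse proof of Theorem \ref{thm1}}\label{conv1}
Fix a scheme with storage $M$ and rate $R$. The following lemma is the counterpart, at an arbitrary rate, of the deterministic property in \cite[Lemma 3]{FLK}.

\begin{lemma}[approximate deterministic property of the broadcast]\label{lem1}
For every $k\notin\mathcal T$,
\[
H(X_{\mathcal T}\mid S,Z_k)\le R-1.
\]
\end{lemma}
\begin{IEEEproof}
Since $S$ is independent of $Z_k$, (\ref{correct}) gives $I(X_{\mathcal T};S\mid Z_k)=1$. Hence $R\ge H(X_{\mathcal T}\mid Z_k)=1+H(X_{\mathcal T}\mid S,Z_k)$.
\end{IEEEproof}

We work with sequences of auxiliary broadcasts. Such a sequence is specified by its conditional distribution given $Z$. It need not be something the server would actually send.

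\begin{definition}
A \emph{bundle of length $m$ for} $\mathcal K\subseteq[n]$ is a sequence $V=(X_1,S_1,\ldots,X_m,S_m)$ with the following properties.
\begin{itemize}
\item[(B1)] Each $S_i$ has entropy 1, and $(S_1,\ldots,S_m)$ is independent of $Z$.
\item[(B2)] For all $i\in[m]$ and $k\in\mathcal K$, we have $H(S_i\mid X_i,Z_k)=0$ and $H(X_i\mid S_i,Z_k)\le R-1$.
\end{itemize}
Let $V_{<i}$ denote the first $i-1$ pairs. The \emph{leakage} of $V$ to a set $\mathcal A\subseteq[n]$ is
\[
\delta_{\mathcal A}(V)=\sum_{i=1}^m I(S_i;X_i,V_{<i},Z_{\mathcal A}).
\]
\end{definition}

For $\mathcal U\subseteq[n]$, the \emph{copy of $V$ over $\mathcal U$} is the variable $V'$ defined by
\[
\Pr[V'=v\mid Z=z]=\Pr[V=v\mid Z_{\mathcal U}=z_{\mathcal U}].
\]
Thus $(V',Z_{\mathcal U})$ has the same distribution as $(V,Z_{\mathcal U})$, and $V'-Z_{\mathcal U}-Z$ is a Markov chain. This is the copy operation of Zhang and Yeung \cite{ZY}.

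\begin{lemma}[basic properties of bundles]\label{lem2}
Let $V$ be a bundle of length $m$ for $\mathcal K$, and let $\mathcal A\subseteq[n]$.
\begin{itemize}
\item[(a)] For every $k\in\mathcal K$, $H(Z_k)\ge m-\delta_\emptyset(V)$.
\item[(b)] For every nonempty $\mathcal B\subseteq\mathcal K$, $I(V;Z\mid Z_{\mathcal A\cup\mathcal B})\le m(R-1)$.
\item[(c)] If $\mathcal K'\subseteq\mathcal K$ and $\mathcal U\supseteq\mathcal A\cup\mathcal K'$, then the copy of $V$ over $\mathcal U$ is a bundle for $\mathcal K'$ with the same leakage to $\mathcal A$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app2}.
\end{IEEEproof}

By part (a), it is enough to find a long bundle with small leakage. Concatenating broadcasts directly may fail, because a broadcast can contain parts that are useless for decoding but that expose a secret when combined with another broadcast. The next lemma, which plays the role of the independence property in \cite[Lemma 4]{FLK}, bounds this effect for suitable copies.

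\begin{lemma}[approximate independence property]\label{lem3}
Let $\mathcal A_1\subseteq\cdots\subseteq\mathcal A_{L+1}\subseteq[n]$. Let $V^1,\ldots,V^L$ be bundles for $\mathcal K$ that are conditionally independent given $Z$. Suppose that $V^i-Z_{\mathcal A_{i+1}\cup\mathcal K}-Z$ is a Markov chain for each $i$. Then the concatenation $V=(V^1,\ldots,V^L)$ is a bundle for $\mathcal K$, and
\begin{align}\label{eq:lem3}
\delta_{\mathcal A_1}(V)\le\sum_{i=1}^L\Big(\delta_{\mathcal A_i}(V^i)+I(V^i;Z_{\mathcal K}\mid Z_{\mathcal A_{i+1}})\Big).
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app3}.
\end{IEEEproof}

We now prove Theorem \ref{thm1}. Put $\epsilon=(R-1)/(C-1)$. For $j\in[D]$, let
\[
g_j=C^j-C^{j-1},\qquad L_j=1+\Big\lfloor\frac{w}{DC^j}\Big\rfloor .
\]
For $0\le j\le D$, let
\[
w_j=\sum_{h\le j}(L_h-1)g_h,\qquad m_j=\prod_{h>j}L_h .
\]
Each term of $w_j$ is at most $w/D$, so $w_j\le w$ and $w_j+C^j\le n$.

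\medskip\noindent\textit{Claim $j$.} For every pair of disjoint sets $(\mathcal A,\mathcal K)$ with $|\mathcal A|\le w_j$ and $|\mathcal K|=C^j$, there is a bundle $V_j(\mathcal A,\mathcal K)$ of length $m_j$ for $\mathcal K$. These bundles can be chosen so that, for each $a\le w_j$,
\begin{align}\label{claim}
\mathbb E\,\delta_{\mathcal A}\big(V_j(\mathcal A,\mathcal K)\big)\le m_j(D-j)\epsilon,
\end{align}
where $(\mathcal A,\mathcal K)$ is uniform among the pairs with $|\mathcal A|=a$.
\medskip

Here and below, $\mathbb E$ averages over choices of sets. Each information quantity is evaluated for fixed sets.

We use downward induction on $j$. For $j=D$, we have $|\mathcal A|\le w$ and $|\mathcal K|\le t$, so there is a set $\mathcal T\supseteq\mathcal A$ of size $w$ that is disjoint from $\mathcal K$. Take $V_D(\mathcal A,\mathcal K)=(X_{\mathcal T},S)$. This is a bundle by (\ref{correct}) and Lemma \ref{lem1}, and its leakage to $\mathcal A$ is zero by (\ref{secure}).

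Assume Claim $j$ for some $j\ge1$, and write $L=L_j$. Fix $a\le w_{j-1}$, and let $(\mathcal A,\mathcal K)$ be a uniform disjoint pair with $|\mathcal A|=a$ and $|\mathcal K|=C^{j-1}$. We make the following further random choices.
\begin{itemize}
\item Choose disjoint groups $\mathcal G_1,\ldots,\mathcal G_L$ of size $g_j$ uniformly outside $\mathcal A\cup\mathcal K$. There is room for them, since $a+C^{j-1}+Lg_j\le w_j+C^j\le n$.
\item Split each $\mathcal G_i$ uniformly into ordered parts $\mathcal K_{i,1},\ldots,\mathcal K_{i,C-1}$ of size $C^{j-1}$.
\item Choose $c_i$ uniformly from $[C-1]$, independently of everything else, and put $\mathcal B_i=\mathcal K_{i,1}\cup\cdots\cup\mathcal K_{i,c_i}$.
\end{itemize}
Let
\[
\mathcal A_i=\mathcal A\cup\mathcal G_1\cup\cdots\cup\mathcal G_{i-1},\qquad \mathcal Q_i=\mathcal K\cup\mathcal G_i .
\]
For $i\le L$ we have $|\mathcal A_i|\le w_j$ and $|\mathcal Q_i|=C^j$, so $W^i=V_j(\mathcal A_i,\mathcal Q_i)$ is defined. Let $V^i$ be the copy of $W^i$ over $\mathcal A_i\cup\mathcal B_i\cup\mathcal K$, and take $V^1,\ldots,V^L$ conditionally independent given $Z$. By Lemma \ref{lem2}(c) and $\mathcal B_i\subseteq\mathcal A_{i+1}$, Lemma \ref{lem3} applies. We bound the two terms in (\ref{eq:lem3}) separately.

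For the first term, Lemma \ref{lem2}(c) gives $\delta_{\mathcal A_i}(V^i)=\delta_{\mathcal A_i}(W^i)$. The pair $(\mathcal A_i,\mathcal Q_i)$ is uniform among the disjoint pairs of its sizes. Hence (\ref{claim}) yields
\begin{align}\label{first}
\mathbb E\,\delta_{\mathcal A_i}(V^i)\le m_j(D-j)\epsilon .
\end{align}

For the second term,
\begin{subequations}\label{second}
\begin{align}
I(V^i;Z_{\mathcal K}\mid Z_{\mathcal A_{i+1}})
&\le I(V^i;Z_{\mathcal K\cup\mathcal G_i}\mid Z_{\mathcal A_i\cup\mathcal B_i})\label{s1}\\
&=I(V^i;Z_{\mathcal K}\mid Z_{\mathcal A_i\cup\mathcal B_i})\label{s2}\\
&=I(W^i;Z_{\mathcal K}\mid Z_{\mathcal A_i\cup\mathcal B_i}),\label{s3}
\end{align}
\end{subequations}
where (\ref{s1}) is the chain rule, and (\ref{s2}) and (\ref{s3}) are the two defining properties of the copy.

Now condition on $(\mathcal A_i,\mathcal Q_i)$, which fixes $W^i$, and write $\mathcal K_{i,C}=\mathcal K$. Then $(\mathcal K_{i,1},\ldots,\mathcal K_{i,C})$ is a uniform ordered partition of $\mathcal Q_i$ into equal parts. Given $c_i=c$, we may therefore replace $\mathcal K$ by $\mathcal K_{i,c+1}$ in (\ref{s3}) without changing the mean. It follows that
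\begin{subequations}\label{average}
\begin{align}
\mathbb E\,I(W^i;Z_{\mathcal K}\mid Z_{\mathcal A_i\cup\mathcal B_i})
&=\frac1{C-1}\sum_{c=1}^{C-1}\mathbb E\,I\big(W^i;Z_{\mathcal K_{i,c+1}}\mid Z_{\mathcal A_i\cup\mathcal K_{i,1}\cup\cdots\cup\mathcal K_{i,c}}\big)\\
&=\frac1{C-1}\,\mathbb E\,I\big(W^i;Z_{\mathcal Q_i}\mid Z_{\mathcal A_i\cup\mathcal K_{i,1}}\big)\label{a2}\\
&\le m_j\epsilon,\label{a3}
\end{align}
\end{subequations}
where (\ref{a2}) is the chain rule, and (\ref{a3}) is Lemma \ref{lem2}(b) applied to $W^i$, which is a bundle for $\mathcal Q_i$.

The concatenation of $V^1,\ldots,V^L$ has length $Lm_j=m_{j-1}$. By (\ref{eq:lem3}), (\ref{first}), (\ref{second}) and (\ref{average}), its mean leakage to $\mathcal A$ is at most $m_{j-1}(D-j+1)\epsilon$. For each $(\mathcal A,\mathcal K)$, fix the further choices so as to minimize the leakage, and call the resulting bundle $V_{j-1}(\mathcal A,\mathcal K)$. This proves Claim $j-1$.

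Finally, Claim 0 provides a user $k$ and a bundle of length $m_0$ for $\{k\}$ whose leakage to $\emptyset$ is at most $m_0D\epsilon$. Lemma \ref{lem2}(a) gives $M\ge m_0(1-D\epsilon)$, which is (\ref{eq:thm1}).

\subsection{Converse proof of Theorem \ref{thm2}}\label{conv2}
Fix a scheme with linear keys, and let $0<\lambda<t/R$. For a random variable $Y$ jointly distributed with $Z$, define
\[
f(Y)=\sum_{k=1}^n I(Y;Z_k)-\lambda I(Y;Z).
\]
A maximizer of $f$ represents the key material that is shared by more than about $\lambda$ users. It is an analogue of a Harder--Narasimhan subspace \cite{HN}, and it serves the same purpose as the heavy queries in \cite{BM}.

\begin{lemma}[deterministic property of the shared key material]\label{lem4}
There is a function $U$ of $Z$ such that $f(U)\ge f(Y)$ for all $Y$. Moreover, for each $k$ there is a variable $U_k$ that is both a function of $U$ and a function of $Z_k$, with $H(U_k)=I(U;Z_k)$.
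\end{lemma}
\begin{IEEEproof}
The first assertion amounts to the known fact that Brascamp--Lieb constants on finite abelian groups are attained by subgroups \cite{CDKSY}. A proof of the whole lemma is in Appendix \ref{app4}.
\end{IEEEproof}

This is the only step that uses linearity. Write $U_{\mathcal A}=(U_k)_{k\in\mathcal A}$ and $h(\mathcal A)=H(U\mid U_{\mathcal A})$. We compare $f(U)$ with $f(Y)$ for three choices of $Y$.

\textit{1) The size of $U$.} Taking $Y$ constant gives $f(U)\ge0$. Therefore
\begin{align}\label{size}
h(\emptyset)=H(U)\le\frac1\lambda\sum_{k=1}^nI(U;Z_k)\le\frac{nM}{\lambda}.
\end{align}

\textit{2) Some revoked set nearly determines $U$.} Taking $Y=U_{\mathcal A}$, we obtain
\begin{subequations}
\begin{align}
\lambda h(\mathcal A)&\le\sum_{k=1}^n\big(I(U;Z_k)-I(U_{\mathcal A};Z_k)\big)\label{d1}\\
&\le\sum_{k=1}^nH(U_k\mid U_{\mathcal A})\label{d2}\\
&=\sum_{k\notin\mathcal A}\big(h(\mathcal A)-h(\mathcal A\cup\{k\})\big).\label{d3}
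\end{align}
\end{subequations}
Here (\ref{d1}) restates $f(U)\ge f(U_{\mathcal A})$. Step (\ref{d2}) uses $I(U;Z_k)=H(U_k)$ and $I(U_{\mathcal A};Z_k)\ge I(U_{\mathcal A};U_k)$. Step (\ref{d3}) holds because each $U_k$ is a function of $U$.

Thus, if $|\mathcal A|=j<w$, some $k\notin\mathcal A$ satisfies $h(\mathcal A\cup\{k\})\le\big(1-\frac{\lambda}{n-j}\big)h(\mathcal A)$. Choosing $w$ users in this way and using (\ref{size}), we find a set $\mathcal T$ of size $w$ with
\begin{align}\label{decay}
H(U\mid Z_{\mathcal T})\le h(\mathcal T)\le\frac{nM}{\lambda}\prod_{j=0}^{w-1}\Big(1-\frac{\lambda}{n-j}\Big).
\end{align}

\textit{3) Knowledge of $U$ exposes the secret.} Write $X=X_{\mathcal T}$ and take $Y=(U,X,S)$. Then
\begin{subequations}\label{expose}
\begin{align}
t\,H(S\mid X,U)&=\sum_{k\notin\mathcal T}I(S;Z_k\mid X,U)\label{e1}\\
&\le\sum_{k=1}^nI(X,S;Z_k\mid U)\\
&\le\lambda I(X,S;Z\mid U)\label{e3}\\
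&=\lambda I(X;Z\mid S,U)\le\lambda R.\label{e4}
\end{align}
\end{subequations}
Here (\ref{e1}) uses the correctness condition (\ref{correct}), and (\ref{e3}) restates $f(U,X,S)\le f(U)$. Step (\ref{e4}) holds because $S$ is independent of $(Z,U)$.

On the other hand, the security condition (\ref{secure}) gives
\begin{align}\label{hide}
H(S\mid X,U)\ge H(S\mid X,Z_{\mathcal T})-H(U\mid Z_{\mathcal T})=1-H(U\mid Z_{\mathcal T}).
\end{align}
Together, (\ref{expose}) and (\ref{hide}) show that $H(U\mid Z_{\mathcal T})\ge1-\lambda R/t$. Comparing this with (\ref{decay}) proves (\ref{eq:thm2}).

\subsection{Converse proof of Theorem \ref{thm3}}\label{conv3}
Every scheme has $M\ge1$, by Lemma \ref{lem2}(a) applied to a single pair $(X_{\mathcal T},S)$. Since $M_1=1$, this settles $\ell=1$.

For $\ell\ge2$, apply Theorem \ref{thm2} with $R=t/\ell$ and $\lambda=\ell-1$. The product in (\ref{eq:thm2}) equals $P=\binom n\lambda/\binom t\lambda$, and
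\[
M_\ell=P\cdot\frac{n-\lambda}{n}\cdot\frac{t}{t-\lambda}\le tP.
\]
Therefore
\[
M_L^\star(t/\ell)\ge\frac{\ell-1}{n\ell}\,P\ge\frac{P}{2n}\ge\frac{M_\ell}{2nt}.
\]

For (\ref{eq:thm3b}), take $\lambda=t/(2R)$. The product in (\ref{eq:thm2}) is at least $e^{w\lambda/n}$. Since $t\ge n/2$, we get
\[
M_L^\star(R)\ge\frac{t}{4nR}\,e^{wt/(2nR)}\ge\frac{e^{w/(4R)}}{8R}.
\]

\section{Conclusion}\label{concl}
We have shown that unconditionally secure broadcast encryption cannot combine polynomial storage with subpolynomial rate. For linear keys, we have shown that the tradeoff of \cite{BFS} is optimal up to a polynomial factor in storage, whatever form the broadcast takes. Both proofs identify what a revoked coalition can almost reproduce, and then use security to force the remaining key material to be large. It remains open whether nonlinear keys can achieve subexponential storage at a constant rate.

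\appendices

\section{Proof of Lemma \ref{lem2}}\label{app2}
(a) By the chain rule, (B2) and (B1),
\begin{align*}
H(Z_k)&\ge\sum_{i=1}^mI(X_i,S_i;Z_k\mid V_{<i})\ge\sum_{i=1}^mI(S_i;Z_k\mid X_i,V_{<i})\\
&=\sum_{i=1}^mH(S_i\mid X_i,V_{<i})=m-\delta_\emptyset(V).
\end{align*}

(b) Pick $k\in\mathcal B$. By (B1) and then (B2),
\begin{align*}
I(V;Z\mid Z_{\mathcal A\cup\mathcal B})&=I(X_1,\ldots,X_m;Z\mid S_1,\ldots,S_m,Z_{\mathcal A\cup\mathcal B})\\
&\le\sum_{i=1}^mH(X_i\mid S_i,Z_k)\le m(R-1).
\end{align*}

(c) The entropies $H(S_i)$, property (B2) for $\mathcal K'$, and the leakage to $\mathcal A$ depend only on the joint distribution of the bundle and $Z_{\mathcal U}$. The copy preserves this distribution. Given $Z=z$, the copied secrets are distributed as $(S_1,\ldots,S_m)$ given $Z_{\mathcal U}=z_{\mathcal U}$. By (B1) this distribution does not depend on $z$, so the copied secrets are independent of $Z$.

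\section{Proof of Lemma \ref{lem3}}\label{app3}
Property (B2) is inherited from the blocks $V^i$. The secrets of each block are independent of $Z$, and the blocks are conditionally independent given $Z$. Hence all the secrets together are independent of $Z$, and (B1) holds.

Let $P_i=(V^1,\ldots,V^{i-1})$. Consider a pair $(X,S)$ in block $V^i$, and let $V^i_<$ be the part of that block that precedes it. Since $\mathcal A_1\subseteq\mathcal A_i$, the contribution of this pair to $\delta_{\mathcal A_1}(V)$ satisfies
\begin{align*}
I(S;X,P_i,V^i_<,Z_{\mathcal A_1})\le I(S;X,V^i_<,Z_{\mathcal A_i})+I(X,S;P_i\mid V^i_<,Z_{\mathcal A_i}).
\end{align*}
Summing over all pairs and using the chain rule within each block, we obtain
\begin{align}\label{b1}
\delta_{\mathcal A_1}(V)\le\sum_{i=1}^L\Big(\delta_{\mathcal A_i}(V^i)+I(V^i;P_i\mid Z_{\mathcal A_i})\Big).
\end{align}

Put $\psi_i=I(P_i;Z_{\mathcal K}\mid Z_{\mathcal A_i})$, so that $\psi_1=0$. For $h<i$, the conditional distribution of $V^h$ given $Z$ depends only on $Z_{\mathcal A_i\cup\mathcal K}$. Together with the conditional independence of the blocks, this gives the Markov chain $P_i-Z_{\mathcal A_i\cup\mathcal K}-(Z,V^i)$. Hence
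\begin{align}
\psi_i&=I(P_i;V^i,Z_{\mathcal A_{i+1}},Z_{\mathcal K}\mid Z_{\mathcal A_i})\notag\\
&\ge I(P_i;V^i\mid Z_{\mathcal A_i})+I(P_i;Z_{\mathcal K}\mid V^i,Z_{\mathcal A_{i+1}}).\label{b2}
\end{align}
The chain rule also gives
\begin{align}\label{b3}
\psi_{i+1}=I(V^i;Z_{\mathcal K}\mid Z_{\mathcal A_{i+1}})+I(P_i;Z_{\mathcal K}\mid V^i,Z_{\mathcal A_{i+1}}).
\end{align}
Subtracting (\ref{b3}) from (\ref{b2}) yields
\[
I(V^i;P_i\mid Z_{\mathcal A_i})\le\psi_i-\psi_{i+1}+I(V^i;Z_{\mathcal K}\mid Z_{\mathcal A_{i+1}}).
\]
The differences $\psi_i-\psi_{i+1}$ sum to $-\psi_{L+1}\le0$. Substituting into (\ref{b1}) proves (\ref{eq:lem3}).

\section{Proof of Lemma \ref{lem4}}\label{app4}
Let $G$ be the group on which $\Theta$ is uniform. After taking the quotient by $\bigcap_k\ker\pi_k$, we may assume that $\Theta$ and $Z$ determine each other. For a $G$-valued variable $\Xi$ with distribution $\mu$, put
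\[
J(\mu)=\lambda H(\Xi)-\sum_{k=1}^nH(\pi_k(\Xi)).
\]
The function $J$ is continuous and invariant under translation. Let $J^\star$ be its maximum, and let $\mu_G$ be the uniform distribution on $G$. For every $Y$,
\begin{align}\label{c1}
f(Y)=\sum_y\Pr[Y=y]\,J(P_{\Theta\mid Y=y})-J(\mu_G)\le J^\star-J(\mu_G).
\end{align}

We use the standard doubling argument; see, for example, \cite{GN}. Let $\Xi_1$ and $\Xi_2$ be independent, each with a maximizing distribution, and let $\Sigma=\Xi_1+\Xi_2$. Then
\begin{align*}
H(\Xi_1)+H(\Xi_2)&=H(\Sigma)+H(\Xi_1\mid\Sigma),\\
H(\pi_k(\Xi_1))+H(\pi_k(\Xi_2))&=H(\pi_k(\Sigma))+H(\pi_k(\Xi_1)\mid\pi_k(\Sigma))\\
&\ge H(\pi_k(\Sigma))+H(\pi_k(\Xi_1)\mid\Sigma).
\end{align*}
Consequently,
\[
2J^\star\le J(P_\Sigma)+\sum_\sigma\Pr[\Sigma=\sigma]\,J(P_{\Xi_1\mid\Sigma=\sigma})\le J(P_\Sigma)+J^\star,
\]
so $P_\Sigma$ is also a maximizer.

Choose a maximizer $\mu$ and translate it so that $\mu(0)>0$. All its convolution powers are maximizers. They converge to the uniform distribution on the subgroup $N$ generated by the support of $\mu$, so that distribution is a maximizer as well.

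Let $U$ be the coset $\Theta+N$. Each conditional distribution $P_{\Theta\mid U=u}$ is uniform on a coset of $N$, so $U$ attains equality in (\ref{c1}).

Finally, let $N_k=\ker\pi_k$, and let $U_k$ be the coset $\Theta+(N+N_k)$. It is a function of $U$ and a function of $Z_k$. Since $|N+N_k|\,|N\cap N_k|=|N|\,|N_k|$, we have, with logarithms in the chosen unit,
\[
I(U;Z_k)=\log\frac{|G|}{|N|}+\log\frac{|G|}{|N_k|}-\log\frac{|G|}{|N\cap N_k|}=\log\frac{|G|}{|N+N_k|}=H(U_k).
\]

\section{Proof of Corollary \ref{cor1}}\label{appcor}
Put $y=\log_Cw$. If $y\le5$, then (\ref{eq:cor1}) follows from $M\ge1$. Otherwise, apply Theorem \ref{thm1} with $D=\lfloor y\rfloor$. This is allowed because $C^D\le w\le t$.

Since $C\ge3$, we have $D\le\ln w<C$. Therefore $D(R-1)/(C-1)\le1/2$. Each factor of the product in (\ref{eq:thm1}) is at least 1, and the $j$-th factor is at least $w/(DC^j)\ge C^{D-j-1}$. Thus
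\[
M^\star(R)\ge\tfrac12\,C^{(D-1)(D-2)/2}\ge\tfrac12\,C^{(y-2)(y-3)/2}\ge\tfrac12\,C^{y(y-5)/2}=\tfrac12\,w^{(y-5)/2}.
\]

If $M\le w^a$, then (\ref{eq:cor1}) and $w\ge2$ give $y\le2a+7$. Hence $w^{1/(2a+7)}\le C\le2R\ln w+2$, which is the stated bound on $R$.

\end{document}
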